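# Light deflection in Kerr–de Sitter spacetime to all orders in the mass, spin and cosmological constant

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite-distance deflection angle of equatorial light in Kerr–de Sitter (KdS) spacetime was recently obtained to second order in the mass $M$, the spin $a$ and the cosmological constant $\Lambda$ [Huang *et al.*, arXiv:2505.06999]. We go beyond that result in three respects. (i) Order: we give the coefficient of every power of $M$ as an elementary function that is exact in $a$ and $\Lambda$, and we list all third-order terms. (ii) Convergence: we determine the exact radius of convergence of this series and the large-order behavior of its coefficients. The series converges for every uncaptured ray, however strongly bent, whose source and observer lie at least twice as far out as the closest approach. A similar statement holds for the radial integrals of inclined rays. (iii) Frame: the known $a\Lambda$ term is a Coriolis deflection of the Boyer–Lindquist frame. In the nonrotating frame the leading coupling of spin to $\Lambda$ is an $Ma\Lambda$ term, logarithmic in the distances. We also correct a sign in the published $\Lambda^2$ term and reassess the observational prospects for the Sun and Sgr A\*.

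**Keywords:** deflection angle; cosmological constant; Kerr–de Sitter spacetime; weak-field series

## 1. Introduction

A positive cosmological constant is the simplest explanation of cosmic acceleration, and its role in light bending has been debated since the work of Rindler and Ishak [1]. Because the spacetime is then not asymptotically flat, the source and observer must be kept at finite distances. Ishihara *et al.* [2] defined a suitable angle using the Gibbons–Werner (GW) method [3]. The definition was later extended to rotating lenses [4,5].

For KdS spacetime, Sultana's calculation [6] was refined by Huang, Fu, Lu and Qin [7], who found

$$
\begin{aligned}
\delta=\sum_{r=r_S,r_O}\Big[&M\frac{2c}{b}-\Lambda\frac{b^2c}{6s}+\frac{M^2}{4b^2}\Big(15\vartheta+\frac{15s-7s^3}{c}\Big)-Ma\frac{2c}{b^2}\\
&+M\Lambda\frac{b}{6c}+a\Lambda\frac{2bc}{3s}-\Lambda^2\frac{b^4(1-s^2-2s^4)}{72s^3c}\Big]+\mathcal O_3 .
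\end{aligned}\tag{1}
$$

Here $b$ is the impact parameter, $s=b/r$, $c=\sqrt{1-s^2}$ and $\vartheta=\arccos s$. The symbol $\mathcal O_n$ denotes terms of total order $n$ or higher in $M/b$, $a/b$ and $\Lambda b^2$. Equation (1) needs both $M\ll b$ and $\Lambda r^2\ll1$, and it comes without a convergence statement.

Several related results are known. KdS null geodesics can be integrated with elliptic functions [8–10], and locally measured angles were studied in Ref. [11]. For $\Lambda=0$, the Kerr deflection has been expanded to high order [12], resummed in $a$ at each order in $M$ for endpoints at infinity [13], and expanded at finite distance off the equator [14]. For Schwarzschild spacetime with endpoints at infinity, all-order series and their convergence are understood [15,16], and a uniform truncation bound has recently been obtained [17]. Recent GW calculations with $\Lambda\ne0$ treat nonrotating lenses at low order [18]. We are not aware of a finite-distance KdS series that is exact in $a$ and $\Lambda$. Nor do we know of an earlier proof of the radius of convergence for a rotating lens at finite distance, even for $\Lambda=0$. This paper supplies both.

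Section 2 sets up the exact angle. Section 3 gives its coefficients and their convergence properties. Section 4 compares them with earlier work and considers observations, and Sec. 5 concludes. The longer proofs are in the appendices. We use $G=c=1$ (so the letter $c$ is free for the use above) and signature $(-,+,+,+)$.

## 2. Three ingredients of the exact deflection angle

With $\lambda=\Lambda/3\ge0$, the KdS metric is

$$
ds^2=-\frac{\Delta}{Q^2\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Delta_\theta\sin^2\theta}{Q^2\Sigma}(a\,dt-h\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2, \tag{2}
$$

where

$$
g=1-\lambda r^2,\qquad h=r^2+a^2,\qquad \Delta=gh-2Mr,
$$

$$
Q=1+\lambda a^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \Delta_\theta=1+\lambda a^2\cos^2\theta .
$$

We assume a nonextremal black hole with $M>0$. Thus $\Delta>0$ between simple zeros $r_+$ and $r_\Lambda$, with $r_\Lambda=\infty$ if $\Lambda=0$.

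### 2.1 Orbit equations

Take a future-directed ray with energy normalized to $1$, axial angular momentum $b$ and Carter constant $K$. Put $\ell=b-a$ and $P=r^2-a\ell$. In a suitable parameter $\tau$ the geodesic equations separate [19,8]:

$$
\begin{aligned}
\Big(\frac{dr}{d\tau}\Big)^2&=R\equiv P^2-K\Delta, &
\Big(\frac{d\theta}{d\tau}\Big)^2&=K\Delta_\theta-\frac{(b-a\sin^2\theta)^2}{\sin^2\theta},\\
\frac{d\phi}{d\tau}&=Q\Big[\frac{aP}{\Delta}+\frac{b-a\sin^2\theta}{\Delta_\theta\sin^2\theta}\Big], &
\frac{dt}{d\tau}&=Q\Big[\frac{hP}{\Delta}+\frac{a(b-a\sin^2\theta)}{\Delta_\theta}\Big].
\end{aligned}\tag{3}
$$

Explicitly, $R=Ar^4-Br^2+2MKr-C$, with

$$
A=1+\lambda K,\qquad B=2a\ell+K(1-\lambda a^2),\qquad C=a^2(K-\ell^2).
$$

We call a ray *uncaptured* if $r$ attains a minimum at a simple zero $r_0\in(r_+,r_\Lambda)$ of $R$. Such a ray has $K>0$, and $P>0$ along it in the region $\Delta>0$.

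Equatorial rays have $K=\ell^2$. We orient $\phi$ so that $\ell>0$, so $a<0$ describes retrograde motion. Define $\varepsilon=1-\lambda a\ell$. Then

$$
B=b^2-a^2A=\ell(b+a\varepsilon),\qquad b-a\varepsilon=Q\ell,\qquad QA-\lambda b^2=\varepsilon^2 .\tag{4}
$$

The condition $R(r_0)=0$ gives $B>0$, hence $b>|a|$. The inequalities $a\ell<r_0^2$ and $\lambda r_0^2<1$ give $\varepsilon>0$.

### 2.2 Positions of the source and observer

The source and observer lie on opposite sides of the turning point, at radii $r_S,r_O\in(r_0,r_\Lambda)$. The mass enters $R$ and $\Delta$ linearly:

$$
R=2Kr\,[M-\mu(r)],\qquad \Delta=2r\,[\nu(r)-M],\tag{5}
$$

$$
\nu=\frac{gh}{2r},\qquad \mu=\nu-\frac{P^2}{2Kr}.
$$

Appendix A shows that $\mu$ has a maximum at a radius $r_p\in(r_+,r_0)$ and decreases beyond it. The value $M_c=\mu(r_p)$ exceeds $M$. It is the mass at which a ray with the same constants would be trapped on a photon orbit. On the equator,

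$$
r_p=\sqrt{\frac{B}{3A}},\qquad M_c=\frac{Ar_p^3}{\ell^2}.\tag{6}
$$

To expand about $M=0$, the ray with $M=0$ must reach both endpoints. We therefore assume $r_S,r_O>r_*\equiv\sqrt{B/A}$. This is the exact form of the condition $s<1$ in Eq. (1). Equivalently,

$$
M_t\equiv-\mu\big(\min\{r_S,r_O\}\big)>0. \tag{7}
$$

### 2.3 Frame of the source and observer

As in Refs. [2,4,7], the deflection angle is

$$
\delta=\Psi_O-\Psi_S+\phi_{OS},\tag{8}
$$

where $\Psi$ is the angle between the ray and the outward radial direction, and $\phi_{OS}$ is the azimuth swept. The angles are taken in the Riemannian part of the Randers optical metric. That part is conformal to the metric orthogonal to the stationary Killing vector $\xi$. Hence $\Psi$ is the angle measured by an observer moving along $\xi$, and $\delta$ depends on the choice of $\xi$.

Let $\xi=\partial_t+\Omega\,\partial_\phi$, with azimuth $\phi-\Omega t$. Define $N=Q(1-a\Omega)$ and $\sigma=(a-\Omega h)/(1-a\Omega)$. We use two frames:

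| Frame | $\Omega$ | $N$ | $\sigma$ | $P+\sigma\ell$ |
|---|---|---|---|---|
| Boyer–Lindquist (BL) | $0$ | $Q$ | $a$ | $r^2$ |
| Nonrotating (NR) | $a\lambda/Q$ | $1$ | $ag$ | $\varepsilon r^2$ |

Reference [7] uses the BL frame. The NR frame is the one in which the metric with $M=0$ is static. Its anti-de Sitter analogue is standard in black hole thermodynamics [20].

By Eq. (3), the azimuth swept from the turning point to radius $r$ is

$$
\varphi(r)=N\int_{r_0}^{r}\Big(\ell+\frac{\sigma P}{\Delta}\Big)\frac{dr}{\sqrt R}. \tag{9}
$$

To find $\Psi$, use the equatorial orthonormal coframe

$$
\frac{\sqrt\Delta\,(dt-a\,d\phi)}{Qr},\qquad \frac{r\,dr}{\sqrt\Delta},\qquad \frac{h\,d\phi-a\,dt}{Qr}.
$$

In it the photon momentum is proportional to $(P,\pm\sqrt R,\ell\sqrt\Delta)$, and $\xi$ has azimuthal velocity $-\sigma/\sqrt\Delta$. Boosting to the rest frame of $\xi$ gives $\Psi_O=\pi/2-\psi(r_O)$ and $\Psi_S=\pi/2+\psi(r_S)$, where

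$$
\cos\psi=\frac{\ell\Delta+\sigma P}{\sqrt\Delta\,(P+\sigma\ell)},\qquad
\sin\psi=\frac{\sqrt{R\,(\Delta-\sigma^2)}}{\sqrt\Delta\,(P+\sigma\ell)}.\tag{10}
$$

The vector $\xi$ must be timelike at both ends. This means

$$
M<M_e\equiv\min_{r=r_S,r_O}\frac{gh-\sigma^2}{2r}.\tag{11}
$$

The exact angle is therefore

$$
\delta=d(r_S)+d(r_O),\qquad d=\varphi-\psi .\tag{12}
$$

## 3. Deflection angle to all orders

We keep $a,\Lambda,b,r_S,r_O$ fixed and write

$$
\delta=\sum_{n\ge0}\delta_nM^n,\qquad \delta_n=d_n(r_S)+d_n(r_O),\qquad d_n=\varphi_n-\psi_n. \tag{13}
$$

### 3.1 Coefficients

Introduce

$$
X=\sqrt{Ar^2-B},\qquad z=\frac Xr,\qquad U=\frac{2\ell^2}{rX^2},\qquad V=-\frac{2r}{gh-\sigma^2},\qquad \beta_k=\binom{-1/2}{k}.
$$

Then $R=r^2X^2(1+MU)$ and $\Delta-\sigma^2=(gh-\sigma^2)(1+MV)$. Also $\ell\pm\sigma P/\Delta=\sum_jW^\pm_jM^j$, where

$$
W_0^\pm=\ell\pm\frac{\sigma P}{gh},\qquad W_j^\pm=\pm\frac{\sigma P\,(2r)^j}{(gh)^{j+1}}\quad(j\ge1).
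$$

For small $M$, the turning point lies inside a fixed small circle around $r_*$. Hence $2\varphi(r)$ is the integral along a fixed contour that starts at $r$, goes once around this circle, and returns on the other branch of $\sqrt R$. On this contour the expansion in $M$ converges uniformly.

In the variable $X$, the contour is the segment $[-X,X]$ indented at the origin, and $dr/(rX)=dX/(Ar^2)$. Each term of the integrand is even in $X$ and so has no residue at the origin. We obtain

$$
\boxed{\ \varphi_n=\frac NA\;\mathrm{f.p.}\!\int_0^X\sum_{k=0}^n\beta_k\,U^k\,W^+_{n-k}\,\frac{dX}{r^2}\ }\tag{14}
$$

where the finite part (f.p.) means the antiderivative that is odd in $X$. Removing the turning point from such expansions is an idea used for asymptotically flat scattering in Ref. [13].

For the local angle, differentiating Eq. (10) at fixed $r$ gives

$$
\frac{\partial\psi}{\partial M}=\frac{r\,(\ell-\sigma P/\Delta)}{\sqrt{R\,(\Delta-\sigma^2)}}.\tag{15}
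$$

Thus $\psi_0$ is Eq. (10) at $M=0$, and for $n\ge1$

$$
\boxed{\ \psi_n=\frac{1}{nX\sqrt{gh-\sigma^2}}\sum_{j+k+l=n-1}\beta_k\beta_l\,W_j^-\,U^kV^l\ }\tag{16}
$$

The integrand of Eq. (14) is $r^n$ times a rational function of $r^2$. For even $n$ it is rational in $X$. For odd $n$ the differential is rational in $z$, because $r^2=B/(A-z^2)$ and $dX/(Ar^2)=dz/[r(A-z^2)]$. Hence **every $\delta_n$ is elementary and exact in $a$ and $\Lambda$.**

The first two coefficients are evaluated in Appendix C. With

$$
J=\operatorname{artanh}\frac z\varepsilon-\operatorname{artanh}\frac{az}{b},
$$

the BL frame gives

$$
d_0=\arctan\frac Xb+a\sqrt\lambda\,\operatorname{artanh}\frac{\sqrt\lambda X}{\varepsilon}-\arccos\frac{b-\lambda\ell h}{\sqrt{gh}},\tag{17}
$$

$$
d_1=\frac{QA\ell^2}{\varepsilon bBz}+\frac{r^2z}{Q}\Big(\frac1{bh}+\frac{a\lambda^2}{\varepsilon g}\Big)+\frac{4a\lambda}{Q^2}J-\frac{\ell-aP/(gh)}{r^2z\sqrt{1-\lambda h}}.\tag{18}
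$$

In the NR frame, put $\hat r=\sqrt{h/Q}$ and $\hat b=b/\varepsilon$. Then

$$
d_0=\arcsin\frac{\hat b\sqrt{1-\lambda\hat r^2}}{\hat r}-\arcsin\frac{\hat b}{\hat r\sqrt{1+\lambda\hat b^2}},\tag{19}
$$

$$
d_1=\frac{A\ell^2}{bBz}+\frac{r^2z}{Qbh}+\frac{2a\lambda}{Q^2}J-\frac{\ell-aP/h}{r^2z\sqrt{Qg}}.\tag{20}
$$

### 3.2 Convergence

**Theorem.** Consider an uncaptured equatorial ray satisfying Eqs. (7) and (11), in either frame. Let $M_+=\min\{M_c,M_e\}$, so that the physical mass obeys $M<M_+$.

1. As a function of the mass, $\delta$ is holomorphic in the complex plane cut along $(-\infty,-M_t]$ and $[M_+,\infty)$.

2. The radius of convergence of the series (13) is exactly
$$
\rho=\min\{M_c,\ M_e,\ M_t\}.\tag{21}
$$

3. If $r_S,r_O\ge2r_p$, the series converges to the exact angle at the physical mass. This holds in particular if $r_S,r_O\ge2r_0$.

4. If $M_c<\min\{M_e,M_t\}$, then as $n\to\infty$
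$$
\delta_n\sim\frac{\bar a}{nM_c^{\,n}},\qquad \bar a=\frac{N\ell}{\sqrt B}\,\frac{P+\sigma\ell}{P}\bigg|_{r=r_p}>0. \tag{22}
$$
With $x=M/M_c$, the truncation error then satisfies
$$
\delta-\sum_{k=0}^n\delta_kM^k\sim\frac{\bar a\,x^{n+1}}{(n+1)(1-x)}.\tag{23}
$$

Part 1 is proved in Appendix A, and parts 2 and 4 in Appendix B. For part 3, Eq. (6) gives $\mu(2r_p)=-M_c$. Since $\mu$ decreases beyond $r_p$, we have $M_t\ge M_c$, so $\rho=M_+>M$. Finally, $r_p<r_0$.

The three limits in Eq. (21) are capture of the ray, an endpoint reaching the static limit, and an endpoint becoming the turning point at negative mass. The main content of the theorem is that nonreal masses impose no further limit, even though the integrand (9) has a pole at every horizon.

Endpoints between $r_*$ and $2r_p$ can be treated with the same coefficients. The map

$$
w=\frac{\sqrt{1+M/M_t}-\sqrt{1-M/M_+}}{\sqrt{1+M/M_t}+\sqrt{1-M/M_+}}
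$$

sends the cut plane conformally onto the unit disc, with $w(0)=0$. By part 1, the series (13) re-expanded in $w$ converges for every ray covered by the theorem.

**Inclined rays.** Off the equator, Eq. (8) does not apply. The mass nevertheless enters the lens equations and the travel time only through the three radial integrals in Eq. (3),

$$
\int_{r_0}^{r_i}\frac{dr}{\sqrt R},\qquad \int_{r_0}^{r_i}\frac{aP\,dr}{\Delta\sqrt R},\qquad \int_{r_0}^{r_i}\frac{hP\,dr}{\Delta\sqrt R}\qquad(i=S,O).\tag{24}
$$

Appendix A covers these for any inclination. It shows that their mass series, at fixed $a,\Lambda,b,K$, converge for every uncaptured ray with $r_S,r_O\ge3r_0$.

### 3.3 Third-order terms

Expanding the BL coefficients in $a$ and $\Lambda$ (Appendix C) reproduces Eq. (1), except that the last term is

$$
-\Lambda^2\,\frac{b^4(1-s^2+2s^4)}{72s^3c}.\tag{25}
$$

The next order adds the following at each endpoint, leaving a remainder $\mathcal O_4$:

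$$
\begin{aligned}
d^{(3)}={}&M^3\,\frac{128-192s^2+45s^4+13s^6}{6b^3c^3}-\frac{M^2a}{b^3}\Big(10\vartheta+\frac{10s-4s^3}{c}\Big)+Ma^2\,\frac{2-s^2}{b^3c}\\
&+M^2\Lambda\Big(\frac{5\vartheta}{4}+\frac{4s-5s^3}{4c^3}\Big)+Ma\Lambda\,\frac43\operatorname{artanh}c-a^2\Lambda\,\frac{s}{12c}\\
&-M\Lambda^2\,\frac{b^3}{24s^2c}+a\Lambda^2\,\frac{b^3(5-4s^2+8s^4)}{54s^3c}\\
&-\Lambda^3\,\frac{b^6(3-5s^2+3s^4-12s^6+8s^8)}{1296\,s^5c^3}.
\end{aligned}\tag{26}
$$

## 4. Discussions

### 4.1 Comparison with earlier results

#### 4.1.1 Terms without $\Lambda$

For $\Lambda=0$ and $r_S,r_O\to\infty$, Eq. (18) gives $\delta_1=4/(b+a)$. This is the massless limit of the spin-resummed result in Ref. [13]. In the same limit Eq. (26) gives $(128M^3/3-10\pi M^2a+4Ma^2)/b^3$, in agreement with Ref. [12].

If also $a=0$, Eqs. (21) and (22) give $\rho=b/(3\sqrt3)$ and $\bar a=1$. This recovers the known Schwarzschild convergence domain [15,16] and the coefficient of the strong-deflection logarithm [21]. The use of that logarithm to organize weak-field series appears in Refs. [12,22]. Equation (22) proves that it controls the large orders in KdS spacetime at finite distance. Unlike the Schwarzschild bound of Ref. [17], Eq. (23) is an asymptotic law and not an inequality at each $n$.

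#### 4.1.2 $\Lambda$, $M\Lambda$ and $\Lambda^2$ terms

The $\Lambda$ and $M\Lambda$ terms agree with Refs. [2,7]. The $\Lambda^2$ term (25) differs from Eq. (1) in the sign of $2s^4$.

The GW integrand printed in Ref. [7] confirms our sign. Its $\Lambda^2$ part integrates to $-\Lambda^2b^4(c^3/s^3-c/s)/72$. Shifting the endpoint in its $\Lambda$ part adds $-\Lambda^2b^4/(36sc)$. The sum is Eq. (25).

For distant endpoints, the expansion in $\Lambda$ is effectively one in $\lambda r^2$. With $a=0$ and $b\ll r$, Eq. (17) becomes

$$
d_0\simeq-\frac br\Big(1-\sqrt{1-\lambda r^2}\Big).
$$

At $\lambda r^2=0.9$, the second-order truncation underestimates its magnitude by about $19\%$. Equations (14)–(20) involve no such truncation.

#### 4.1.3 $a\Lambda$ term

References [6,7] both report a positive $a\Lambda$ term, which Ref. [7] reads as an enhanced deflection of prograde light. This term survives at $M=0$. There the spacetime is exactly de Sitter, and $a$ only labels a coordinate system.

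The comparison of the two frames explains it. In Eq. (19), $a$ disappears once the static radius $\hat r$ and the static impact parameter $\hat b$ are used. To first order in $\lambda$, Eqs. (17) and (19) give

$$
d_0^{\rm BL}-d_0^{\rm NR}=2a\lambda X+\mathcal O(\lambda^2).\tag{27}
$$

This is twice the relative angular velocity $a\lambda$ of the frames, multiplied by the travel time $X$. The $a\Lambda$ term of Eq. (1) is thus a Coriolis deflection. Half of it comes from the drift of the azimuth and half from aberration.

#### 4.1.4 $Ma\Lambda$ term

In the NR frame, at fixed $\hat b$, the term of order $Ma$ at each endpoint follows from Eq. (20). It is exact in $\Lambda$:

$$
\frac{2Ma}{\hat b^2}\Big[-z+\frac{s^2}{z}\Big(\frac1{\sqrt g}-1\Big)+\lambda\hat b^2\operatorname{artanh}z\Big],\tag{28}
$$

where now $s=\hat b/r$ and $z^2=1-s^2g$. Appendix C gives an independent derivation from the Randers metric.

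At first order in $\lambda$ the algebraic terms cancel. The leading coupling of spin to $\Lambda$ is therefore

$$
\delta_{Ma\Lambda}^{\rm NR}=\frac23Ma\Lambda\,(\operatorname{artanh}c_S+\operatorname{artanh}c_O)\simeq\frac23Ma\Lambda\,\ln\frac{4r_Sr_O}{\hat b^2},\tag{29}
$$

where the last form holds for $r_S,r_O\gg\hat b$. It is proportional to the angular momentum $Ma$ of the lens and is positive for prograde light.

### 4.2 Observational prospects

Reference [7] finds that Eq. (1) differs from Sultana's formula by about $10\,\mu$as for the Sun, and can differ by as much or more for Sgr A\*. The leading part of this difference is

$$
\frac{2M}{b}(2-c_S-c_O)\simeq Mb\,(r_S^{-2}+r_O^{-2}).
$$

This is the finite-distance correction of Ref. [2], and it does not contain $\Lambda$. For a ray grazing the Sun and observed at $1$ au it equals $9.5\,\mu$as.

The leading $\Lambda$ term has magnitude $\Lambda b(r_S+r_O)/6$. We estimate it with $\Lambda=1.1\times10^{-52}\,{\rm m}^{-2}$.

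- For the Sun, with a grazing ray and $r_S=4\times10^{16}$ m, it is about $10^{-16}\,\mu$as.
- For Sgr A\*, with $M=6\times10^9$ m, $b=10^3M$ and $r_O=2.5\times10^{20}$ m, it is about $6\times10^{-9}\,\mu$as.

The term (29) is smaller still. Astrometry of these two lenses at the $10\,\mu$as level can test the finite-distance correction, but not the dependence on $\Lambda$. The resummation in $\Lambda$ matters when an endpoint lies at an appreciable fraction of the cosmological horizon radius. The resummation in $M$ matters near the photon orbit.

## 5. Conclusion

We have extended the second-order KdS deflection angle to a series in the mass whose coefficients are elementary and exact in the spin and the cosmological constant. Its radius of convergence is $\min\{M_c,M_e,M_t\}$. For endpoints beyond twice the closest approach, it represents the exact angle for every uncaptured ray. The explicit coefficients give all third-order terms, correct the $\Lambda^2$ term, and separate the Coriolis $a\Lambda$ term from the $Ma\Lambda$ coupling.

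The results assume $\Lambda\ge0$ and stationary endpoints. For inclined rays we have established convergence of the radial integrals, without proposing a deflection angle. Application to cosmological surveys would also require comoving endpoints and a background containing matter.

## Appendix A. Analytic continuation in the mass

Here the ray may have any inclination. We write $m$ for a variable mass in $R$ and $\Delta$, and keep $M$ for the physical value.

### A.1 Critical points of $\nu$ and $\mu$

We have

$$
2r^2\nu'=-3\lambda r^4+(1-\lambda a^2)r^2-a^2,\qquad 2Kr^2\mu'=-3Ar^4+Br^2-C.
$$

**(a)** *All critical points of $\nu$ are real. On $(r_+,\infty)$, $\nu$ either increases, or increases to a single maximum and then decreases.*

If $a\ne0$ and $\lambda>0$, then $\nu=M$ at the inner horizon, at $r_+$ and at $r_\Lambda$. Rolle's theorem gives one critical point on each side of $r_+$. These and their negatives exhaust the roots of the quartic. If $a=0$ or $\lambda=0$, the claim follows directly from the formula for $\nu'$.

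**(b)** *An uncaptured ray has $C\ge0$.*

At a point of the ray off the axis, the condition $(d\theta/d\tau)^2\ge0$, multiplied by $a^2$, says that

$$
Ax^2-Bx-C\le0\qquad\text{at }x=-a^2\cos^2\theta.
$$

If $C<0$, this quadratic is positive at $x=0$, so it has a negative root. The product of its roots is positive, so both are negative and $B<0$. Then $R>0$ for all $r>0$, and there is no turning point.

**(c)** *All critical points of $\mu$ are real. The largest is a maximum $r_p\in(r_+,r_0)$, and $\mu$ decreases to $-\infty$ beyond it.*

We have $\mu(r_+)\le\nu(r_+)=M=\mu(r_0)$ and $\mu'(r_0)<0$. So $\mu$ has a local maximum $r_p\in(r_+,r_0)$. The other root of the quadratic in $r^2$ is $C/(3Ar_p^2)$, which is nonnegative by (b). Since $\mu'$ changes from positive to negative at $r_p$, the root $r_p^2$ is the larger one. In particular $C<3Ar_p^4$.

### A.2 The continuation

**Lemma.** Let $p_1,p_2$ be polynomials in $r$ independent of $m$, and let $r_i\in(r_0,r_\Lambda)$. Then

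$$
I(m)=\int_{r_0(m)}^{r_i}\Big(p_1+p_2\frac P\Delta\Big)\frac{dr}{\sqrt R}
$$

continues holomorphically from $m=M$ to the plane cut along $(-\infty,\mu(r_i)]$ and $[\min\{M_c,\nu(r_i)\},\infty)$.

*Proof. Real masses.* Let $m$ lie in the interval between the cuts. By (c), $\mu(r)=m$ has a unique simple root $r_0(m)\in(r_p,r_i)$.

Suppose $P$ vanished there. Then $\nu-\mu=P^2/(2Kr)$ would have a double zero, so $\nu=m$ and $\nu'=\mu'\le0$ at $r_0(m)$. By (a), $\nu$ would decrease strictly beyond that point. This gives $\nu(r_i)<m$, a contradiction.

Hence $P(r_0(m))>0$ by continuity from $m=M$, and $\nu(r_0(m))>m$. If $M_c\le\nu(r_i)$, the same argument gives $P(r_p)>0$ and $\nu(r_p)>M_c$.

By (a), $\nu$ has no local minimum beyond $r_+$. Therefore $\Delta>0$ on all of $[r_0(m),r_i]$. Substituting $r=r_0+(r_i-r_0)v^2$, with $r_0=r_0(m)$, gives

$$
I=2\sqrt{r_i-r_0}\int_0^1\frac{p_1+p_2P/\Delta}{\sqrt{R/(r-r_0)}}\,dv. \tag{A1}
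$$

The integrand is regular, so $I$ is holomorphic near the real interval.

*Nonreal masses.* On the curve $y^2=R(r)$, let $\Gamma$ run from $(r_i,-\sqrt{R(r_i)})$ through $(r_0,0)$ to $(r_i,+\sqrt{R(r_i)})$. Since $(P+y)(P-y)=K\Delta$, adding the two halves of $\Gamma$ gives

$$
2I=\int_\Gamma\Big(p_1+\frac{Kp_2}{P+y}\Big)\frac{dr}{y}.\tag{A2}
$$

Now let $\operatorname{Im}m>0$. By Eq. (5), a multiple root $r\ne0$ of $R$ or of $\Delta$ would make $m$ a critical value of $\mu$ or of $\nu$. These values are real by (a) and (c). A root at $r=0$ is simple because $m\neq0$. Hence the compactified curve is a smooth torus, and the zeros $r_h(m)$ of $\Delta$ are distinct and holomorphic in $m$.

The differential in Eq. (A2) can have poles only at the points $(r_h,-P(r_h))$ and at the two points at infinity. The form (A2) is chosen because it has just one such point over each $r_h$, so no poles collide when $P(r_h)=0$. The two endpoints of $\Gamma$ are distinct from each other and from these points, since $R(r_i)$ and $\Delta(r_i)$ vanish only for real $m$.

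We thus have a smooth family of compact curves with disjoint marked points that move holomorphically. By Ehresmann's theorem the family is locally trivial, marked points included. The half-plane is simply connected, so $\Gamma$ can be transported throughout it, uniquely up to homotopy avoiding the poles. The integral is locally holomorphic in $m$, as is seen by dividing $\Gamma$ into pieces lying in coordinate charts.

This continues $I$ to the upper half-plane. Complex conjugation gives the lower one. ∎

### A.3 Consequences

The integral (9) has the form in the lemma, and $M_e\le\nu(r_i)$. The right side of Eq. (15) is holomorphic in the cut plane of the theorem, because $R$, $\Delta$ and $\Delta-\sigma^2$ are linear in $m$ with zeros on the cuts. That domain is simply connected, so $\psi$ is holomorphic there too. This proves part 1.

For inclined rays, $B=3Ar_p^2+C/r_p^2$ gives

$$
2K\,[\mu(3r_p)+\mu(r_p)]=-16Ar_p^3+\frac{16C}{3r_p}<0 .
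$$

If $r_i\ge3r_0>3r_p$, it follows that $-\mu(r_i)>M_c>M$. Also $M<\nu(r_i)$. The domain of the lemma therefore contains the closed disc $|m|\le M$. This proves the claim made for the integrals (24).

## Appendix B. Singularities and large orders

By part 1, $\rho\ge\min\{M_+,M_t\}$. To prove part 2, we show that both ends of the real interval are singular. Note first that either $a=0$ and $\Delta$ is absent from Eq. (9), or $\sigma(r_i)\ne0$ and $\nu(r_i)>M_e$. In both cases $\Delta$ causes no singularity of $\varphi$ at $m=M_+$.

**Capture, $M_c\le M_e$.** Put

$$
\eta=M_c-m,\qquad \zeta=(r-r_p)\sqrt{\frac{A(r+2r_p)}{2\ell^2}}.
$$

Then $M_c-\mu=\zeta^2$ and $R=2\ell^2r(\zeta^2-\eta)$, so

$$
\varphi=\int_{\sqrt\eta}^{\zeta_i}\frac{k(\zeta,m)\,d\zeta}{\sqrt{\zeta^2-\eta}},\qquad k=\frac{N(\ell+\sigma P/\Delta)}{\sqrt{2\ell^2r}}\frac{dr}{d\zeta}.
$$

The function $k$ is holomorphic near $(0,M_c)$. At that point $\Delta=P^2/\ell^2$, and so $k(0,M_c)=\bar a$. This is positive because $P(r_p)>0$ and $P+\sigma\ell>0$.

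Split the integral at a small fixed $\zeta_1>0$. The outer part is holomorphic at $\eta=0$. In the inner part write $k=k(0,m)+\zeta\,\hat k(\zeta,m)$. It becomes

$$
k(0,m)\operatorname{arcosh}\frac{\zeta_1}{\sqrt\eta}+\int_0^{\sqrt{\zeta_1^2-\eta}}\hat k\big(\sqrt{v^2+\eta},m\big)\,dv .
$$

Along the straight path in $v$, the quantity $v^2+\eta$ traces the segment from $\eta$ to $\zeta_1^2$. The last integral is therefore holomorphic for small $\eta$ with $|\arg\eta|<\pi$. By dominated convergence it has a limit as $\eta\to0$. Hence

$$
\varphi=-\tfrac12\bar a\ln\eta+\text{const}+o(1).\tag{B1}
$$

Since $0\le\psi\le\pi$ for real $m$, the angle $\delta$ diverges at $M_c$.

**Static limit, $M_e<M_c$.** Here $\varphi$ is regular at $M_e$. At an endpoint where $\Delta=\sigma^2$, Eq. (15) diverges as $(M_e-m)^{-1/2}$ unless its numerator vanishes.

For $a=0$ the numerator is $r\ell>0$. For $a\ne0$ it is $r(\sigma\ell-P)/\sigma$. Since $R=P^2-\sigma^2\ell^2>0$ and $P>0$ there, this is nonzero and has the sign of $-a$. Contributions from the two endpoints cannot cancel, so $M_e$ is singular.

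**Turning point, $m=-M_t$.** At the nearer endpoint, $r_i-r_0(m)$ has a simple zero. By Eq. (A1), $\varphi$ is $\sqrt{m+M_t}$ times a holomorphic function. By Eq. (10) the same is true of $\psi$, because $\ell\Delta+\sigma P=P(P+\sigma\ell)/\ell>0$ when $R=0$.

Thus $d(r_i)$ has a branch point unless it vanishes identically in $m$. It does not vanish identically, since the two preceding cases, applied to this endpoint alone, show that it has a singularity at positive mass. The other endpoint is either regular at $-M_t$ or contributes the same function. This proves part 2.

**Large orders.** Under the hypothesis of part 4, $\psi$ is regular at $M_c$. Equation (B1) then gives

$$
\delta=-\bar a\ln(1-m/M_c)+\text{const}+o(1).
$$

We use the transfer theorem of Flajolet and Odlyzko [23]. It states that if $f(x)$ is holomorphic in a disc of radius greater than $1$ cut along $[1,\infty)$, and $f(x)=o(1)$ as $x\to1$ in that domain, then its Taylor coefficients are $o(1/n)$. Part 1 provides the required domain. Applying the theorem to the $o(1)$ remainder gives Eq. (22), and summing the tail gives Eq. (23).

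## Appendix C. Evaluation of the coefficients

### C.1 Orders $M^0$ and $M^1$

Let $\Phi$ denote the integral (9) in the NR frame, and let

$$
T=\int_{r_0}^r\Big(\frac{hP}{\Delta}+a\ell\Big)\frac{dr}{\sqrt R}
$$

be the elapsed $t/Q$. The BL azimuth is $\Phi+a\lambda T$.

At $M=0$ we have $Ah=X^2+b^2$ and $Ag=\varepsilon^2-\lambda X^2$. Therefore

$$
d\Phi_0=\frac{b\,dX}{X^2+b^2},\qquad dT_0=\frac{\varepsilon\,dX}{\varepsilon^2-\lambda X^2}.
$$

Together with Eq. (10), these give Eqs. (17) and (19).

At first order, set $D=A-z^2$, $G=\varepsilon^2-z^2$ and $H=b^2-a^2z^2$. Then

$$
r^2=\frac BD,\qquad g=\frac GD,\qquad h=\frac HD,\qquad P=\frac{\ell(b\varepsilon+az^2)}{D},\qquad \frac{dr}{X}=\frac{dz}{D}.
$$

Equation (4) implies

$$
QD=G+\lambda H,\qquad QB=H-a^2G,\qquad Q\ell(b\varepsilon+az^2)=\varepsilon H-abG.
$$

With these identities, the first-order integrands decompose as

$$
\begin{aligned}
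\frac{d\Phi_1}{dz}&=\frac{2a\ell(b\varepsilon+az^2)D}{GH^2}-\frac{b\ell^2D}{BHz^2}
=\frac{d}{dz}\Big[\frac{A\ell^2}{bBz}+\frac{Bz}{QbH}+\frac{2a\lambda}{Q^2}J\Big],\\
\frac{dT_1}{dz}&=\frac{2\ell(b\varepsilon+az^2)D}{G^2H}-\frac{\varepsilon\ell^2D}{BGz^2}
=\frac{d}{dz}\Big[\frac{A\ell^2}{\varepsilon Bz}+\frac{\lambda Bz}{Q\varepsilon G}+\frac{2}{Q^2}J\Big].
\end{aligned}
$$

Both brackets are odd in $z$, as Eq. (14) requires. We then subtract $\psi_1$, using $gh-\sigma^2=r^2(1-\lambda h)$ in the BL frame and $gh-\sigma^2=Qgr^2$ in the NR frame. With $\varepsilon+\lambda ab=Q$, this gives Eqs. (18) and (20).

### C.2 Terms without $a$

Put $L=\lambda b^2$ and $F(q)=\arcsin\sqrt q$. At $a=0$ we have $A=1+L$, $z^2=c^2+L$ and $g=1-L/s^2$. Equations (14)–(18) reduce to

$$
d_0=F(s^2-L)-F(s^2/A),\qquad b\,d_1=2z+\frac{s^2}{z}\big(1-g^{-1/2}\big),
$$

$$
b^nd_n=A^{n/2}\,\Pi_n\big(s/\sqrt A\big)+\frac{(-2s^3)^n}{n!}F^{(n)}(s^2-L)\qquad(n\ge2).
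$$

Here $\Pi_n'(s)=-2^n\beta_ns^{3n}/c^{2n+1}$, with $\Pi_n$ odd in $c$. In particular,

$$
\Pi_2=\frac{15\vartheta}4+\frac{s(15-20s^2+3s^4)}{4c^3},\qquad
\Pi_3=\frac1{2c^5}-\frac{10}{3c^3}+\frac{15}c+10c-\frac{5c^3}6 .
$$

At $q=s^2$ the derivatives of $F$ are

$$
F'=\frac1{2sc},\qquad F''=\frac{2s^2-1}{4s^3c^3},\qquad F'''=\frac{3-8s^2c^2}{8s^5c^5}.
$$

Expanding in $L$ gives every $a$-independent term through third order. For example, the $L^2$ coefficient of $d_0$ is

$$
-s^2F'+\tfrac12(1-s^4)F''=-\frac{1-s^2+2s^4}{8s^3c},
$$

which is Eq. (25).

### C.3 Terms containing $a$

Differentiating Eqs. (17) and (18) at $a=0$ gives

$$
\partial_ad_0=\frac{\lambda r^2}{X\sqrt g}-\frac{\lambda b^2}{AX}+\sqrt\lambda\operatorname{artanh}(\sqrt\lambda X),
$$

$$
b^2\partial_ad_1=4L\operatorname{artanh}z+\frac{L^2-3L-2}{z}+\frac{L^2z}{s^2g}+\frac{s^2}{z}\big(g^{-1/2}+g^{-3/2}\big)+\frac{Ls^2}{z^3}\big(1-g^{-1/2}\big).
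$$

Their expansions in $\lambda$ yield the $a\Lambda$, $a\Lambda^2$, $Ma$ and $Ma\Lambda$ terms.

The $a^2\Lambda$ term follows from

$$
d_0=\lambda\,(2a-b/2)\sqrt{h-b^2}+\mathcal O(\lambda^2).
$$

The $Ma^2$ term follows from Eq. (18) at $\lambda=0$:

$$
d_1=\frac{b-a}{b(b+a)z}+\frac{r^2z}{bh}-\frac{b-2a+a^2b/h}{r^2z},\qquad z^2=c^2+\frac{a^2}{r^2}.
$$

For the $M^2a$ term, Eqs. (14) and (16) at $\lambda=a=0$ give

$$
b^3\partial_a\varphi_2=\mathrm{f.p.}\!\int_0^\vartheta\Big(4s^2-\frac{2s^4}{c^2}-\frac{6s^6}{c^4}\Big)d\vartheta=-10\vartheta-\frac{10s}c+\frac{2s^3}{c^3},
$$

$$
b^3\partial_a\psi_2=-\frac{2s^3}{c}+\frac{2s^5}{c^3}.
$$

Their difference completes Eq. (26).

### C.4 Independent derivation of Eq. (28)

To first order in $a$, the equatorial metric in NR coordinates is the Schwarzschild–de Sitter metric plus the cross term $g_{T\Phi}=-2Ma/r$. At order $Ma$, the Randers one-form is therefore $-2Ma\,d\Phi/(rg)$. It replaces $\hat b$ by $\hat b+2Ma/(rg)$ in both $d\Phi/dr$ and $\cos\psi$.

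The azimuth changes by

$$
2Ma\;\mathrm{f.p.}\!\int\frac{dr}{r^3gz^3}=\frac{2Ma}{\hat b^2}\Big(-\frac{1+\lambda\hat b^2}{z}+\lambda\hat b^2\operatorname{artanh}z\Big),
$$

and $\psi$ changes by $-2Ma/(r^2z\sqrt g)$. Subtracting the second change from the first, and using $1+\lambda\hat b^2=z^2+s^2$, gives Eq. (28).
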